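\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Diag}{Diag}

\title[Spaces of matrices with commutators of bounded rank]{On the dimension of spaces of matrices with commutators of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Omladi\v{c}, Radjavi, and \v{S}ivic determined the largest possible dimension of a subspace of $M_n(\mathbb{C})$ in which all commutators have rank at most $k$. We give a short proof of their theorem that uses only elementary linear algebra and limits. After a standard reduction, we show that one row and the corresponding column can be deleted at the cost of at most $(n+k)/2$ dimensions, and the bound follows by induction on $n$. Schur's bound for commutative spaces is not assumed; it comes out as the case $k=0$.
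\end{abstract}

\maketitle

\section{Introduction}

Let $0\le k<n$, and let $V$ be a linear space of complex $n\times n$ matrices such that
\[
   \rank\,[A,B]\le k\quad\text{for all } A,B\in V, \tag{A}
\]
where $[A,B]=AB-BA$. How large can $V$ be? For $k=0$ Schur \cite{Schur} found the answer $\lfloor n^2/4\rfloor+1$. The general answer is due to Omladi\v{c}, Radjavi, and \v{S}ivic \cite[Theorem 12]{ORS}:
\[
   \dim V\le nk+\left\lfloor\frac{(n-k)^2}{4}\right\rfloor+1 .
\]
Equality holds for the space of all matrices
\[
   \begin{pmatrix} X&Y&Z\\ 0&\alpha I&U\\ 0&0&\alpha I\end{pmatrix}
\]
with diagonal blocks of sizes $k$, $\lfloor (n-k)/2\rfloor$, and $\lceil (n-k)/2\rceil$, whose commutators vanish outside the first $k$ rows. Building on \cite{ORS}, Zhang \cite{Zhang} has recently classified all the cases of equality. This note concerns only the inequality.

The proof in \cite{ORS} follows Draisma, Kraft, and Kuttler \cite{DKK} in using the Borel fixed point theorem to make $V$ invariant under upper triangular similarities. It then finds an invariant subspace of $V$ and carries out an induction in which both $n$ and $k$ change. That induction has several branches, rests on separate theorems for $k=1$ and $k=n-1$, and uses Schur's theorem as well as Flanders' theorem \cite{Flan} on spaces of matrices of bounded rank.

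We keep the initial reduction, with a direct proof, and replace the induction. The bound can be written as $\lfloor (n+k)^2/4\rfloor+1$, so for fixed $k$ it grows by $\lfloor (n+k)/2\rfloor$ when $n-1$ is replaced by $n$. We therefore look for an index $s$ such that deleting row $s$ and column $s$ loses at most $(n+k)/2$ dimensions. Suppose that the $p$-th superdiagonal is the first one contained entirely in $V$. Two matrices on this diagonal show that $n-2p\le k$, and a gap in the preceding diagonal gives an index whose deletion loses at most $n-p$ dimensions. This observation, Proposition \ref{pr:key}, is the new ingredient. Induction by deletion is itself familiar from Mirzakhani's proof \cite{Mirz} of Schur's theorem, and from the proof of Mantel's theorem on triangle-free graphs that removes a vertex of small degree.

\section{Some preliminary results}

In this section we reduce the problem to spaces spanned by matrix units $E_{ij}$ and diagonal matrices. Call a subspace $V\subseteq M_n(\mathbb{C})$ \emph{stable} if $[T,A]\in V$ for every $A\in V$ and every upper triangular matrix $T$. The two lemmas below are versions of \cite[Lemmas 8 and 9]{ORS}. For the first one we write out the standard argument behind Borel's theorem, which takes limits along one-parameter subgroups, one at a time.

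\begin{lemma}\label{lem:stable}
If a subspace $V\subseteq M_n(\mathbb{C})$ satisfies \emph{(A)}, then so does some stable subspace of the same dimension.
\end{lemma}

\begin{proof}
List the units $E_{ij}$ with $i\le j$ so that $j-i$ never increases. Let $E$ be one of them, let $L$ be the span of its predecessors, and suppose that $[L,V]\subseteq V$, as is trivially the case at the start of the list. It suffices to find a space $W$ of the same dimension that satisfies (A), $[L,W]\subseteq W$, and $[E,W]\subseteq W$. We can then replace $V$ by $W$ and go on to the next unit.

For real $t\ge0$ put $P_t=I+tE$ and $V_t=P_tVP_t^{-1}$. An upper triangular similarity sends each unit to a combination of that unit and units on higher diagonals. Hence $P_tLP_t^{-1}=L$, and so $[L,V_t]\subseteq V_t$.

The orthogonal projection of $M_n(\mathbb{C})=\mathbb{C}^{n^2}$ onto $V_t$ is $Q_t=R_t(R_t^*R_t)^{-1}R_t^*$, where the columns of $R_t$ are the conjugates by $P_t$ of a fixed basis of $V$. Its entries are bounded rational functions of $t$, so $Q_t$ converges to a projection $Q$ as $t\to\infty$. Let $W$ be the range of $Q$. Then $\dim W=\Tr Q=\dim V$. Every $A\in W$ is the limit of the matrices $A_t=Q_tA\in V_t$. Conversely, every limit of matrices $X_t\in V_t$ lies in $W$, because $Q_tX_t=X_t$. Therefore both (A) and $[L,W]\subseteq W$ follow by passing to the limit.

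Finally, fix $A\in W$ and $u\ge0$. We have $P_uP_t=P_{t'}$, where $t'=t+u$ if $E^2=0$ and $t'=t+u+tu$ if $E^2=E$. Thus $P_uA_tP_u^{-1}\in V_{t'}$, and letting $t\to\infty$ gives $P_uAP_u^{-1}\in W$. Differentiating at $u=0$ we get $[E,A]\in W$.
\end{proof}

\begin{lemma}\label{lem:units}
Let $V\subseteq M_n(\mathbb{C})$ be stable.
\begin{enumerate}[(a)]
  \item If $A=(a_{ij})\in V$, then $a_{ij}E_{ij}\in V$ for all $i\ne j$.
  \item If $E_{ij}\in V$, where possibly $i=j$, then $E_{lm}\in V$ whenever $l\le i$, $m\ge j$, and $l\ne m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $V$ contains $B=-[E_{ii},[E_{jj},A]]=a_{ij}E_{ij}+a_{ji}E_{ji}$, and hence also $B+[E_{ii},B]=2a_{ij}E_{ij}$.

For (b), the identities
\[
  [E_{li},E_{ij}]=E_{lj}\quad(l<i,\ l\ne j),\qquad
  [E_{ij},E_{jm}]=E_{im}\quad(m>j,\ m\ne i)
\]
show that a unit of $V$ stays in $V$ when it is moved up, or to the right, to an off-diagonal position. At most two such moves lead from $(i,j)$ to $(l,m)$, through $(l,j)$ or through $(i,m)$, unless $l=j$ and $m=i$. In that case $j<i$, and we use $[E_{ji},[E_{ji},E_{ij}]]=-2E_{ji}$.
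\end{proof}

\section{The main result}

In this section we prove the bound by induction on $n$, with $k$ fixed. Write
\[
   N=E_{12}+E_{23}+\cdots+E_{n-1,n}\quad\text{and}\quad D=\Diag(1,2,\ldots,n).
\]
The first proposition starts the induction. The commutator in its proof is of the kind used in \cite[Proposition 10]{ORS} and in \cite{Zhang}.

\begin{prop}\label{pr:base}
If a stable space $V\subseteq M_n(\mathbb{C})$ satisfies \emph{(A)} with $k=n-1$, then $\dim V\le n^2-n+1$.
\end{prop}

\begin{proof}
We may assume that $n\ge2$. If $V$ contained all the units $E_{s+1,s}$, then by Lemma \ref{lem:units}(b) it would contain all the units $E_{s,s+1}$, and hence both $N^T$ and $DN$. This is impossible, since $[DN,N^T]=\Diag(1,\ldots,1,1-n)$ is invertible. So $E_{s+1,s}\notin V$ for some $s<n$. By Lemma \ref{lem:units} every member of $V$ then vanishes at all positions $(i,j)$ with $j\le s<i$, and there are $s(n-s)\ge n-1$ such positions.
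\end{proof}

The second proposition finds the row and column to be deleted. Let $c_s$ be the number of units $E_{ij}\in V$ with $i=s$ or $j=s$.

\begin{prop}\label{pr:key}
If a stable space $V\subseteq M_n(\mathbb{C})$ satisfies \emph{(A)} with $k\le n-2$, then $c_s\le (n+k)/2$ for some $s$.
\end{prop}

\begin{proof}
Let $p$ be the least positive integer such that $E_{i,i+p}\in V$ for all $1\le i\le n-p$. It exists, because the condition is vacuous for $p=n$. Both $N^p$ and $DN^p$ belong to $V$, and
\[
   [N^p,DN^p]=pN^{2p}
\]
has rank at least $n-2p$. Hence $n-2p\le k$, that is, $n-p\le(n+k)/2$. It remains to find $s$ with $c_s\le n-p$.

If $p\ge2$, then by minimality there is an $s\le n-p+1$ with $E_{s,s+p-1}\notin V$. By Lemma \ref{lem:units}(b), we can have $E_{is}\in V$ only for $i<s$, and $E_{sj}\in V$ only for $j\ge s+p$. Thus
\[
   c_s\le (s-1)+(n-s-p+1)=n-p.
\]

If $p=1$, then $N\in V$. For every $\Delta=\Diag(\delta_1,\ldots,\delta_n)\in V$ the matrix $[\Delta,N]=\sum_{i<n}(\delta_i-\delta_{i+1})E_{i,i+1}$ has rank at most $n-2$, so $\delta_i=\delta_{i+1}$ for some $i$. A complex vector space is not a finite union of proper subspaces, so there is a single $s<n$ such that $\delta_s=\delta_{s+1}$ for all diagonal $\Delta\in V$. In particular, $V$ contains neither $E_{ss}$ nor $E_{ss}-E_{jj}=[E_{sj},E_{js}]$ for any $j\ne s$. One of $E_{sj}$ and $E_{js}$ is upper triangular, so by stability they cannot both lie in $V$. Thus $c_s\le n-1=n-p$.
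\end{proof}

We can now prove the theorem of Omladi\v{c}, Radjavi, and \v{S}ivic.

\begin{thm}\label{th:main}
Let $0\le k\le n-1$. Every linear subspace $V\subseteq M_n(\mathbb{C})$ with $\rank\,[A,B]\le k$ for all $A,B\in V$ satisfies
\[
   \dim V\le \left\lfloor\frac{(n+k)^2}{4}\right\rfloor+1
   = nk+\left\lfloor\frac{(n-k)^2}{4}\right\rfloor+1 .
\]
\end{thm}

\begin{proof}
Fix $k$ and use induction on $n\ge k+1$. By Lemma \ref{lem:stable} we may assume that $V$ is stable. For $n=k+1$ the bound equals $n^2-n+1$, and Proposition \ref{pr:base} applies.

Let $n\ge k+2$, choose $s$ as in Proposition \ref{pr:key}, and let $\pi\colon V\to M_{n-1}(\mathbb{C})$ delete row $s$ and column $s$. For $A\in V$, let $\widetilde A$ be obtained from $A$ by replacing the off-diagonal entries of this row and column by zeros. Lemma \ref{lem:units}(a) shows that $A-\widetilde A$ is a combination of the units counted by $c_s$, and in particular that $\widetilde A\in V$. If $\pi(A)=0$, then $\widetilde A=a_{ss}E_{ss}$. Hence these units span $\ker\pi$, and $\dim\ker\pi=c_s\le\lfloor (n+k)/2\rfloor$.

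For $A,B\in V$, the commutator $[\widetilde A,\widetilde B]$ is $[\pi(A),\pi(B)]$ with a zero row and a zero column inserted. So $\pi(V)$ satisfies (A), and the inductive hypothesis gives
\[
   \dim V\le\left\lfloor\frac{n+k}{2}\right\rfloor+\left\lfloor\frac{(n+k-1)^2}{4}\right\rfloor+1
   =\left\lfloor\frac{(n+k)^2}{4}\right\rfloor+1. \qedhere
\]
\end{proof}

\end{document}
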